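\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\h{\mathfrak{h}}
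\newcommand\sV{\mathsf{V}}
\newcommand\sH{\mathsf{H}}
\newcommand\cris{\mathrm{cris}}
\newcommand\dR{\mathrm{dR}}
\newcommand\Ha{\mathrm{Ha}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Supersingular O'Grady varieties in all characteristics]{Supersingular O'Grady varieties of dimension six\\ in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li and Zou proved in characteristic $p\geq 3$ that O'Grady's sixfold attached to an abelian surface is unirational, or has Tate Chow motive, exactly when the surface is supersingular. We remove the restriction on $p$, and we show that uniruledness is a further equivalent condition. For $p=2$ the sixfold is normal but always singular, and its liftings have no irreducible symplectic reduction. The obstruction extends to the whole deformation type: no variety of OG6 type specializes in characteristic $2$ to an irreducible symplectic variety with the same Hodge numbers in degree two.
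\end{abstract}
\maketitle

\section{Introduction}
Fu, Li and Zou \cite{FLZ} studied O'Grady's six-dimensional varieties over fields of odd characteristic. In this paper we extend their main theorem to all characteristics and determine which part of it fails at the prime $2$.

\subsection{Background}
Let $k$ be an algebraically closed field of characteristic $p>0$. We follow the terminology of \cite{FL,FLZ}.

\begin{definition}
A \emph{symplectic variety} over $k$ is a simply connected smooth projective variety $X$ with a closed, everywhere nondegenerate $2$-form. It is \emph{irreducible symplectic} if this form spans $H^0(X,\Omega^2_X)$.
\end{definition}

Suppose that the odd Betti numbers of $X$ vanish. One calls $X$
\begin{itemize}
\item \emph{$2^{nd}$-Artin supersingular} if $H^2_{\cris}(X)$ has only the slope $1$;
\item \emph{fully Shioda supersingular} if algebraic classes span its rational $\ell$-adic and crystalline cohomology.
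\end{itemize}

\subsection{Conjectural picture}
The following conjecture is modelled on the theory of K3 surfaces.

\begin{conjecture}[Fu--Li \cite{FL}]\label{conj}
A $2^{nd}$-Artin supersingular symplectic variety without odd cohomology is fully Shioda supersingular, is unirational, and has rational Chow motive of Tate type.
\end{conjecture}

For recent progress on the unirationality of K3 surfaces, see \cite{Zou}. For O'Grady's six-dimensional deformation type, the closest earlier results are these.
\begin{itemize}
\item Fu--Li--Zou \cite[Theorem 1.4]{FLZ} prove the conjecture for $p\geq3$, for the sixfolds constructed from sheaves on an abelian surface.
\item Fu--Huang--Li \cite{FHL} prove the assertions on cycles and motives for $p\geq7$, for \emph{excellent} irreducible symplectic varieties of OG6 type with Artin invariant different from $4$. Excellence requires in particular a projective lifting with constant Hodge numbers.
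\end{itemize}
Neither result applies in characteristic $2$.

\subsection{Main results}
Let $A$ be an abelian surface over $k$, and let $v_0=(r,c_1,\chi)$ be a Mukai vector with $v_0^2=2$. We always assume that $r>0$, or that $r=0$, $c_1$ is effective and $\chi\neq0$. Put $v=2v_0$. A polarization $H$ is \emph{$v$-generic} if each stable factor of each $H$-semistable sheaf with Mukai vector $v$ has Mukai vector $v_0$ or $v$.

We check in \S\ref{sec:construction} that O'Grady's resolution $\wt M_H(A,v)$ of the moduli space of semistable sheaves makes sense for every $p$. The \emph{OG6 variety} $\wt K_H(A,v)$ is a fiber of its Albanese map. It has a rational Chow motive even when it is singular (\S\ref{subsec:fiber}). Conditions (ii) and (v) below refer to the realizations of this motive.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of any characteristic $p>0$. Let $A$ and $v$ be as above, let $H$ be $v$-generic, and put $X=\wt K_H(A,v)$. Then $X$ is a simply connected normal projective sixfold, locally a complete intersection, with trivial canonical sheaf. The following conditions are equivalent:
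\begin{enumerate}[\upshape(i)]
\item $A$ is supersingular;
\item $X$ is $2^{nd}$-Artin supersingular;
\item $X$ is unirational;
\item the rational Chow motive of $X$ is of Tate type;
\item $X$ is fully Shioda supersingular;
\item $X$ is uniruled.
\end{enumerate}
Moreover, $X$ is smooth if and only if $p\neq2$.
\end{theorem}

For $p\geq3$, smoothness and the equivalence of (i)--(v) are due to Fu--Li--Zou. What we add is the case $p=2$, and condition (vi) for all $p$. Patakfalvi and Zdanowicz \cite{PZ} showed that ordinary varieties with trivial canonical bundle are not uniruled. The implication (vi)$\Rightarrow$(i) also covers surfaces of $p$-rank one.

Singular Albanese fibers in characteristic $2$ already occur for the Hilbert square of an abelian surface \cite{Sch}. For an ordinary surface they are resolved by a K3 surface. One might therefore hope to replace $X$ by a better model. The next theorem rules this out.

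\begin{theorem}\label{thm:bad}
Let $p=2$ and let $O$ be a discrete valuation ring finite over $W(k)$. Let $\cY$ be a smooth projective $O$-scheme whose geometric generic fiber is of OG6 deformation type, and let $Y$ be its special fiber.
\begin{enumerate}[\upshape(i)]
\item Suppose that the generic fiber is the OG6 variety of a lifting to $O$ of a triple $(A,H,v)$ as in Theorem \ref{thm:main}. Then $A$ is supersingular, and $Y$ is not irreducible symplectic.
\item In all cases, $Y$ is not an irreducible symplectic variety with $h^1(Y,\Omega^1_Y)=6$ and $h^2(Y,\cO_Y)=1$.
\end{enumerate}
In particular, there is no excellent irreducible symplectic variety of OG6 type in characteristic $2$.
\end{theorem}

\begin{remark}
We leave two questions open. We do not exclude smooth specializations in characteristic $2$ beyond those covered by Theorem \ref{thm:bad}. We also do not prove unirationality for arbitrary supersingular deformations of OG6 varieties in odd characteristic, in particular for those of Artin invariant $4$.
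\end{remark}

The proofs have three parts.
\begin{enumerate}[(a)]
\item We describe O'Grady's resolution by degenerations of matrix algebras, as Seshadri and Nori did for vector bundles on curves \cite{Ses}. This preliminary step replaces the invariant theory of \cite{LS,FLZ}, which needs $p\neq2$.
\item In the supersingular case we pass to sheaves of rank zero and use the covering of Mongardi--Rapagnetta--Sacc\`a \cite{MRS}, following the plan of \cite{FLZ}. The converse from uniruledness comes from the Fujiki relation.
\item For Theorem \ref{thm:bad}(ii), the Fujiki constant forces the cube of a generator of $H^2(\cO)$ to vanish modulo $2$. Integral $p$-adic Hodge theory, applied to a suitable lifting, turns this into a false statement about the topology of OG6 manifolds.
\end{enumerate}
Part (a) and the geometry of $X$ are in \S\ref{sec:construction}. Part (b) occupies \S\ref{sec:birational} and \S\ref{sec:proof}, and Theorem \ref{thm:bad} is proved in \S\ref{sec:bad}.

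\medskip\noindent\textbf{Convention:}
\begin{itemize}
\item $W=W(k)$, and $O$ is a discrete valuation ring finite over $W$, with uniformizer $\varpi$. The subscript $\bar\eta$ denotes the geometric generic fiber.
\item Cohomology without specified coefficients is rational $\ell$-adic cohomology, $\ell\neq p$.
\item $\h$ denotes the rational Chow motive.
\item A complex manifold of OG6 type has no odd rational cohomology \cite{MRS}. Its second cohomology lattice is $(L,q)=U^{\oplus3}\oplus\langle-2\rangle^{\oplus2}$, and by \cite{Rap}
\begin{equation}\label{eq:fujiki}
\int x^6=60\,q(x,x)^3\qquad(x\in L).
\end{equation}
\end{itemize}

\section{O'Grady's construction in arbitrary characteristic}\label{sec:construction}

\subsection{Moduli spaces of sheaves and their liftings}

\begin{lemma}\label{lem:lift}
The triple $(A,H,c_1)$ lifts to some $O$. On the geometric generic fiber of any lifting, $H$ is $v$-generic.
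\end{lemma}
\begin{proof}
The deformation space of $A$ is smooth of relative dimension $4$ over $W$, and each divisor class imposes one equation. So every component of the moduli stack of triples over $W$ that meets the special fiber has dimension at least $3$.

Suppose that such a component lies in characteristic $p$. It is quasi-finite over the moduli stack of polarized abelian surfaces over $k$, which has pure dimension $3$ and is generically ordinary \cite{NO}. Its generic point is therefore ordinary, and lifts canonically with its divisor classes. This is a contradiction.

For the last assertion, extend the stable factors of a semistable sheaf on the generic fiber to semistable sheaves over a finite extension of $O$. Then apply genericity to the direct sum of their special fibers.
\end{proof}

Fix a lifting, with abelian scheme $\cA$. Let $\cM$ and $\cM_0$ be the projective moduli schemes over $O$ for $v$ and $v_0$ \cite{La}. The scheme $\cM_0$ and the stable locus $\cM^s\subset\cM$ are smooth over $O$, of relative dimensions $4$ and $10$. Indeed, for a simple sheaf the trace identifies the obstruction to a deformation with that of the determinant \cite{Muk}. The geometric generic fibers of $\cM_0$ and $\cM$ are irreducible, of the same dimensions \cite{Yo,KLS}.

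The complement $\Sigma$ of $\cM^s$ consists of the points $[\cF_1\oplus\cF_2]$ with $\cF_i\in\cM_0$. Let $\Omega\subset\Sigma$ be the locus where $\cF_1\cong\cF_2$. The abelian scheme $\cB=\cA\times\cA^\vee$ acts on all these spaces by translation and tensor product.

\subsection{The resolution}

\begin{proposition}\label{prop:resolution}
There is a $\cB$-equivariant projective surjection $\pi\colon\wt\cM\to\cM$, an isomorphism over $\cM^s$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\wt\cM$ is smooth over $O$, with irreducible geometric fibers, and carries a relative symplectic form $\sigma$.
\item $\wt\Sigma=\pi^{-1}(\Sigma)_{\mathrm{red}}$ is a prime divisor. Over $\Sigma\setminus\Omega$ it is a smooth $\PP^1$-fibration over the space of unordered pairs of distinct points of $\cM_0$. The fibers over $\Omega$ have dimension at most $3$.
\item The special fiber $\wt M=\wt M_H(A,v)$ is independent of the lifting. Each fiber of characteristic different from $2$ is the resolution of \cite{OG,LS,FLZ}.
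\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: from sheaves to modules.}
For $m\gg n\gg0$, regard $\sV(\cE)=H^0(\cE(n))\oplus H^0(\cE(m))$ as a Kronecker module. We use the following results of \cite{ACK} on each geometric fiber. The functor $\sV$ is fully faithful on $n$-regular sheaves. It takes our semistable sheaves to semistable modules, and stable factors to stable factors. A Kronecker module is semistable exactly when $\operatorname{Hom}(\theta,-)$ is bijective on it for a suitable map $\theta$ of projective modules.

Given a point of $\cM$, choose such a $\theta$ for it, defined over $O$. Let $\Lambda$ be the finitely generated $O$-algebra obtained from the Kronecker algebra by inverting $\theta$. Let $\cM_\theta\subset\cM$ be the open set where $\theta$ is bijective. On this set $\sV(\cE)$ is a $\Lambda$-module, of rank $2\nu$ say, whose simple factors correspond to the stable factors of $\cE$.

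\emph{Step 2: the charts.}
The quotient algebras of $\Lambda$ that are locally free of rank $4\nu^2$ are represented by a quasi-projective scheme \cite[Appendix]{Ses}. It is locally closed in a Grassmannian of quotients of the span of words of bounded length. Thus its universal algebra $Q$ has ample determinant.

The rule $\cE\mapsto\End\sV(\cE)$ maps $\cM_\theta^s$ to this scheme. The map is injective on geometric points and unramified, because $\sV$ is fully faithful. Let $N$ be the reduced closure of its image, and let $N'\subset N\times\cM$ be the closure of its graph.

Consider a family $\cE$ of semistable sheaves over a discrete valuation ring $R'$, with generic fiber in $\cM^s_\theta$. If the special fiber lies in $\cM_\theta$, the image of $\Lambda\otimes R'$ in $\End\sV(\cE)$ is an $R'$-point of $N$. Conversely, suppose that the generic point extends to $N$. The resulting order stabilizes a lattice, whose reduction is a $\Lambda$-module and hence semistable. Semistable reductions are unique up to S-equivalence, so the special fiber of $\cE$ lies in $\cM_\theta$. Its stable factors correspond to the simple modules of the special fiber of $Q$.

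It follows that $N'$ is proper over $\cM_\theta$, and that $N'\to N$ is finite, bijective, and an isomorphism over the stable locus. We now prove that $N$ is smooth over $O$. We treat the special fiber; for the generic fiber, replace $O$ by an algebraic closure of its fraction field.

\emph{Step 3: the local relation.}
Let $y\in N(k)$ lie over $[\cF_1\oplus\cF_2]$, and put $R=\widehat\cO_{N,y}$. This ring is reduced and $O$-flat of relative dimension $10$. It suffices to show that $R/\varpi$ has embedding dimension at most $10$.

Let $\cC$ be the category of sheaves on $\cA$ that are iterated extensions of the $\cF_i$. It is the category of finite length modules over a basic pseudo-compact $O$-algebra $\Pi$, which is a quotient of the completed path algebra of the Ext-quiver. There is a relation $\rho$ of $\Pi$, at the vertex of $\cF_1$, with two properties.
\begin{enumerate}[(a)]
\item Modulo $\varpi$ and paths of length at least $3$, it is the Serre pairing on $\bigoplus_\cF\Ext^1(\cF_1,\cF)\otimes\Ext^1(\cF,\cF_1)$, where $\cF$ runs over the distinct stable factors.
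\item The part of $\rho$ involving only the four loops at $\cF_1$ vanishes when they are made to commute.
\end{enumerate}
For (a), the dual of $\mathrm{rad}^2/\mathrm{rad}^3$ of $\Pi/\varpi$ is the kernel of the Yoneda product computed in its module category. This lies in the kernel of the product computed on $A$. For (b), the universal deformation of $\cF_1$ gives a map from $\Pi$ to $\widehat\cO_{\cM_0,\cF_1}$. The target is a power series ring over $O$, and the four loops map to coordinates.

The exact functor $\sV$ on $\cC$ gives a homomorphism $\Lambda\to\Mat_\nu(\Pi)$. It keeps the simple objects simple and distinct, and it is injective on their $\Ext^1$ groups on $A$. Hence the completion $\widehat\Lambda$ at the annihilator of $\sV(\cF_1\oplus\cF_2)$ surjects onto $\Mat_\nu(\Pi)$.

The map $\widehat\Lambda\to Q\otimes R$ factors through this surjection. As $R$ is reduced, we may test this on local maps from $R$ to complete discrete valuation rings with residue field $k$ and stable generic point. After a finite extension, such a map comes from a family of sheaves whose Artinian truncations lie in $\cC$, and there the claim is clear.

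Thus $Q\otimes R=\Mat_\nu(Q')$, where $Q'$ is a quotient of $\Pi\widehat\otimes R$. It is free of rank $4$ and is generically a quaternion algebra.

\emph{Step 4: equal factors.}
Suppose that $\cF_1\cong\cF_2$. The reduced trace and norm of $Q'$ take values in $R$: apply $z^2=\Tr(z)z-\Nm(z)$ to a basis containing $1$. The expression $\Tr([x,x']z)$ is alternating and vanishes when an argument is $1$. With determinants taken in a basis of $Q'$, we get
\[
\Tr([x,x']z)=d\cdot\det(1,x,x',z)
\]
for some $d\in R$. The element $d$ is invertible exactly on the Azumaya locus, so it is not a zero divisor.

By (b) we can write $\rho=\sum c\,\mu[u_i,u_j]\mu'$, where the $u_i$ are the loops, $\mu,\mu'$ are monomials, and $c\in O$. Dividing $\Tr(\rho z)=0$ by $d$ gives
\begin{equation}\label{eq:key}
\sum c\,\det(1,u_i,u_j,\mu'z\mu)=0\qquad\text{for all }z\in Q'.
\end{equation}
By (a), the terms with $\mu=\mu'=1$ define a nondegenerate element $\omega\in\bigwedge^2V$, where $V=\bigoplus ku_i$.

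Let $J$ be the radical of $Q'\otimes k$. It has dimension $3$ and all its elements have square zero. Suppose that $J^2=0$. Then $V\to J$ is onto, and \eqref{eq:key} for $z\in J$ shows that $\omega$ maps to zero in $\bigwedge^2J$. This contradicts nondegeneracy. Hence $\dim J/J^2=2$ and $J^3=0$. Taking $z\in J^2$ shows that $\omega$ maps to zero in $\bigwedge^2(J/J^2)$.

We can therefore choose the loops to be $x_1,x_2,y_1,y_2$, with $\omega=x_1\wedge y_1+x_2\wedge y_2$ and with the $y_j$ mapping into $J^2$. Then $1,x_1,x_2,x_1x_2$ is a basis of $Q'$. Write
\[
y_j=\alpha_j+\beta_jx_1+\gamma_jx_2+\delta_jx_1x_2 .
\]
The quotient $Q'$ is determined by $\gamma_1,\delta_1,\delta_2$ and the following ten elements of the maximal ideal:
\begin{equation}\label{eq:ten}
\Tr x_1,\ \Tr x_2,\ \Nm x_1,\ \Nm x_2,\ \Tr x_1x_2,\ \alpha_1,\ \alpha_2,\ \beta_1,\ \beta_2,\ \gamma_2 .
\end{equation}

Consider a tangent vector $R/\varpi\to k[\epsilon]$ that kills \eqref{eq:ten}. Then $Q'\otimes k[\epsilon]$ is the exterior algebra on $x_1,x_2$. Equation \eqref{eq:key} with $z=x_1x_2$ gives $\gamma_1=0$, so $y_j=\delta_jx_1x_2$. For $z=x_2$ and $z=x_1$, the terms of $\omega$ contribute $-\delta_1$ and $\delta_2$. Any other nonzero term has $\{u_i,u_j\}=\{x_1,x_2\}$ and $\mu\mu'\in\{x_1,x_2\}$, so it lies in $k$. Thus $\delta_1,\delta_2\in k$, and the tangent vector is zero.

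So $N$ is smooth at $y$, with coordinates \eqref{eq:ten}. On the reduced fiber over $[\cF_1^{\oplus2}]$ the loops are nilpotent, so the first seven coordinates vanish. This fiber has dimension at most $3$.

\emph{Step 5: distinct factors.}
Now the two idempotents split $Q'$ into four free modules of rank one. Let $e,f$ generate the off-diagonal ones. The products $ef$ and $fe$ are $d$ times the idempotents, for a non-zero-divisor $d$ in the maximal ideal.

The loops map to eight scalars $\lambda_i$. The two arrows in one direction map to $\alpha_1e,\alpha_2e$, and the dual arrows map to $\beta_1f,\beta_2f$. Both pairs of coefficients generate the unit ideal. By (a) and (b), dividing the relation $\rho$ by $d$ gives
\[
\alpha_1\beta_1+\alpha_2\beta_2\in(\varpi,\lambda_1,\dots,\lambda_8,d).
\]
We may normalize $\alpha_1=1$. Then $\beta_2$ is a unit, and we may normalize $\beta_2=1$. The relation eliminates $\beta_1$, so $N$ is smooth with coordinates $\lambda_1,\dots,\lambda_8,d,\alpha_2$.

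The strictly semistable locus is $d=0$. On it the $\lambda_i$ are the coordinates of the two stable factors. The fiber is the projective line with coordinates $[\alpha_1:\alpha_2]$.

\emph{Step 6: globalization.}
Since $N$ is normal, $N'\cong N$. The strictly semistable points of $N$ are quotients of $\Mat_\nu(\Pi)$, and neither these quotients nor the limits of Step 2 depend on $\theta$. So on an overlap, the closure of the graph between two charts is bijective over both. By Zariski's main theorem the charts glue to a proper $\cM$-scheme $\wt\cM$ satisfying (ii). It surjects onto $\cM$, since every point of $\Sigma$ lifts to the generic fiber. Its fibers are smooth and connected. The stable locus is dense in the special fiber, which is therefore given by the same construction over $k$.

The ample bundle $\det Q$ is trivial on the stable locus, so it is a multiple of $\wt\Sigma$. By the negativity lemma, $-\wt\Sigma$ is $\pi$-ample.

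A resolution whose only exceptional prime divisor is anti-ample and lies over a given subvariety of codimension $2$ is unique. Indeed, a normal local surface has at most one resolution with a single exceptional curve. So two such resolutions agree in codimension one, and then everywhere by ampleness. This proves (iii). Applied to $\cB\times\cM$, it also lifts the action of $\cB$.

Finally, Mukai's form \cite{Muk} is symplectic on $\cM^s$, and it extends to a symplectic form on the generic fiber of $\wt\cM$ by \cite{OG,LS}. The remaining locus has codimension $2$, so the form extends and stays nondegenerate.
\end{proof}

\subsection{The Albanese fiber}\label{subsec:fiber}
Choose $\cF_0\in\cM_0(O)$. The determinants of a sheaf and of its Fourier transform define maps from $\cM_0$ and $\cM$ to $\cA^\vee\times\cA$. We normalize them to vanish at $\cF_0$ and $\cF_0^{\oplus2}$.

The composite of the orbit map $\cB\to\cM_0$ with the first map has degree $(v_0^2/2)^4=1$ on the generic fiber \cite[\S4]{Yo}. It is thus an isomorphism, and so is the orbit map. With these identifications we obtain $\alb\colon\wt\cM\to\cB$, which is the sum map on $\Sigma$. By rigidity,
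\begin{equation}\label{eq:equiv}
\alb(b\cdot x)=\alb(x)+2b .
\end{equation}
Put $\cX=\alb^{-1}(0)$. Its special fiber is $X=\wt K_H(A,v)$. The generic fiber is of OG6 type \cite{OG,PR}, and $\cB[2]$ acts trivially on $H^2(\cX_{\bar\eta})$ \cite{MW}. We write $B$ for the special fiber of $\cB$.

By \eqref{eq:equiv}, the action map $\cX\times\cB\to\wt\cM$ is a $\cB[2]$-torsor. Hence $\cX$ is flat over $O$, the map $\alb$ is flat, and all its fibers over $k$ are isomorphic to $X$. Let $G^0$ be the identity component of $\cB[2]$, and set
\[
\cP=(\cX\times\cB)/G^0 .
\]
This scheme is finite \'etale over $\wt\cM$, so it is smooth and projective. On special fibers, $X\times B\to P$ is a finite universal homeomorphism.

Such a map induces an isomorphism of rational Voevodsky motives \cite{CD}. The motive of $X$ is therefore a direct summand of that of $P$. This defines the Chow motive $\h(X)$, whose $\ell$-adic realization is $H^*(X)$. Smooth base change for $\cP$ and the K\"unneth formula show that specialization gives
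\begin{equation}\label{eq:coh}
H^*(X)\cong H^*(\cX_{\bar\eta})^{G^0}.
\end{equation}
In particular $X$ has no odd cohomology, and $H^2(X)$ has dimension $8$ and satisfies \eqref{eq:fujiki}.

\begin{proposition}\label{prop:fiber}
The scheme $X$ is a simply connected normal variety, locally a complete intersection, with trivial canonical sheaf. It is smooth if and only if $p\neq2$. If $p=2$, the restriction of $\sigma$ is nonzero and degenerate at every smooth point of $X$.
\end{proposition}
\begin{proof}
As $P$ is smooth and connected, $X$ is irreducible. It is a fiber of a flat map between smooth varieties with trivial canonical bundles. So it is locally a complete intersection with trivial canonical sheaf. If $p\neq2$, then $X\times B=P$ is smooth.

By Proposition \ref{prop:resolution}(ii), $\alb$ is smooth along $\wt\Sigma\setminus\pi^{-1}(\Omega)$. Hence $X$ is generically smooth, and so reduced. Its singular locus meets $\wt\Sigma$ in dimension at most $3$, because $\alb$ is finite on $\Omega$.

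Suppose that the singular locus contains a prime divisor $D$. Then $D$ is disjoint from the Cartier divisor $\wt\Sigma|_X$, since a nonempty intersection would have dimension at least $4$. Pulling back the image of $D\times B$ in $P$ gives an effective Cartier divisor supported on $D$. We obtain two nonzero classes in $H^2(X)$ with product zero, which contradicts \eqref{eq:fujiki}. So $X$ is normal. It is simply connected because the specialization map $\pi_1(\cX_{\bar\eta})\to\pi_1(X)$ is onto.

Let $p=2$, and take $\xi\in\Lie\cB$ nonzero modulo $\varpi$. It defines a vector field on $\wt\cM$, which is nonzero on $\wt M$ since it moves the pairs $(\cF_1,\cF_2)$. On the generic fiber $\alb$ is the Albanese map, so
\[
\iota_\xi\sigma=\alb^*\alpha
\]
for an invariant $1$-form $\alpha$. Since $\alb$ is generically smooth on $\wt M$, the form $\alpha$ is integral and nonzero modulo $\varpi$.

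Now work on the special fiber. By \eqref{eq:equiv}, $\xi$ is tangent to $X$. At a smooth point of $X$ the map $\alb$ is smooth, so $\xi$ does not vanish there. It lies in the kernel of $\sigma|_X$, which is therefore degenerate. This restriction is nonzero because $6>\frac12\dim\wt M$.

If $X$ were smooth, the nowhere vanishing field $\xi$ would force its Euler characteristic to be zero. This is impossible, as $X$ has no odd cohomology.
\end{proof}

\section{Birational equivalences among supersingular OG6 varieties}\label{sec:birational}
In this section $p=2$ and $A$ is supersingular. We reduce to Mukai vectors of rank zero. Let $E$ be the elliptic curve $y^2+y=x^3$, and let $\wt{\NS}(A)=U\oplus\NS(A)$ be the algebraic Mukai lattice.

\begin{lemma}\label{lem:odd}
There are two divisors on $A$ with odd intersection number.
\end{lemma}
\begin{proof}
By \cite{Oo}, $A$ is $E^2$ or a quotient $E^2/\alpha_2$. The first case is clear.

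For $b\in\End(E)$, let $L_b$ be the pull-back of the Poincar\'e bundle by $1\times b$. Then $L_b\cdot L_{b'}=-\Tr(b\bar b')$. Let $F$ be the Frobenius of $E$ and $\zeta$ an automorphism of order $3$. Taking $b=F$ and $b'=\zeta F$ gives $L_b\cdot L_{b'}=2$.

For either bundle, the kernel of the associated map to the dual surface is $\alpha_2\times\alpha_2$, and both factors are isotropic. So the commutator pairing has the form
\[
\big((x,y),(x',y')\big)\longmapsto(1+cxy')(1+cx'y)^{-1}.
\]
It is trivial on every subgroup $\alpha_2$, since such a subgroup is embedded linearly. Both bundles therefore descend to $A$ \cite[\S23]{Mum}, where their intersection number is $1$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
There is an isotropic vector $w\in v_0^\perp$ of positive rank with $\langle w,\wt{\NS}(A)\rangle=\ZZ$.
\end{lemma}
\begin{proof}
The lattice $\wt{\NS}(A)$ is unimodular at odd primes. The lattice $v_0^\perp$ is indefinite of rank $7$, so its quadric has rational points, and these are dense among its $2$-adic points. It thus suffices to find an isotropic $w\in v_0^\perp\otimes\ZZ_2$ that pairs to a unit with some vector.

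By Lemma \ref{lem:odd}, the Mukai pairing has rank at least $4$ modulo $2$. Recall that over $\ZZ_2$ an even unimodular plane represents twice every unit. In particular, an even unimodular lattice of rank $4$ contains a primitive isotropic vector.

If $v_0$ pairs evenly with all vectors, it splits off orthogonally. Then $v_0^\perp\otimes\ZZ_2$ contains an even unimodular lattice of rank $4$, and we are done.

Otherwise choose $u$ with $\langle u,v_0\rangle=1$. The vectors $u,v_0$ span a unimodular plane, whose complement contains a second unimodular plane. The vector $v_0-2u$ is orthogonal to $v_0$, and its square is twice a unit. Choose $z$ in the second plane with the opposite square, and take $w=v_0-2u+z$.
\end{proof}

\begin{proposition}\label{prop:birational}
The variety $\wt M_H(A,v)$ is birational to $\wt M_{H'}(A',2v_0')$, where $A'$ is supersingular, $v_0'=(0,\Theta,\chi')$ with $\Theta$ a principal polarization, and $H'$ is $2v_0'$-generic.
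\end{proposition}
\begin{proof}
The moduli space $A'$ of stable sheaves with vector $w$ is fine. It is an abelian surface isogenous to $A$, and the universal family gives a derived equivalence taking $w$ to the class of a point. After a shift and a twist, $v_0$ goes to $v_0'=(0,\Theta,\chi')$ with $\Theta$ ample, $\Theta^2=2$ and $\chi'\neq0$. Choose a generic $H'$.

We apply the theorem of Minamide--Yanagida--Yoshioka \cite[\S5]{MYY} to $v_0$. It holds over any field; see also the proof of \cite[Proposition 3.4]{FLZ}. It says that, after composing with an autoequivalence, a shift and possibly the derived dual, we get a functor $\Psi$ that takes a general stable sheaf $\cF$ with vector $v_0$ to an $H'$-stable sheaf with vector $v_0'$.

A general point of $\wt M$ specializes to a self-extension of $\cF$, whose image under $\Psi$ is a semistable sheaf. By openness, $\Psi$ identifies a dense open set of $\wt M$ with an open set in the moduli space of simple semistable sheaves with vector $2v_0'$. This set has dimension $10$, while extensions of two stable sheaves with vector $v'_0$ depend on at most $9$ parameters. So its general member is stable, and the claim follows from irreducibility.
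\end{proof}

\section{Unirationality and motive}\label{sec:proof}

\subsection{Unirationality}
We use a birational form of the covering in \cite{MRS}.

\begin{proposition}\label{prop:unirational}
If $p=2$ and $A$ is supersingular, then $X$ is unirational.
\end{proposition}
\begin{proof}
Unirational subvarieties of $\wt M$ are contracted by $\alb$. So $X$ is unirational if and only if a unirational sixfold passes through a general point of $\wt M$. This condition is birational. By Proposition \ref{prop:birational}, we may assume that $v=(0,2\Theta,2\chi)$.

The surface $S=A/\pm1$ is unirational. Indeed, it is dominated by $E^2/\pm1$, which is birational to the smooth cubic surface $z^2+z=x_1^3+x_2^3$ through $z=y_1+y_2$.

Consider the base point free system $|\Theta+(-1)^*\Theta|\cong\PP^3$. All its members are invariant under $-1$, by specialization from characteristic zero. The curve $\Theta$ is smooth of genus $2$, or is a transversal union of two elliptic curves. In both cases $t_x^*\Theta+(-1)^*t_x^*\Theta$ is nodal for general $x$. By Bertini's irreducibility theorem, a general member $C$ is thus an integral curve of arithmetic genus $5$ with at most nodes.

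The curve $C$ avoids the origin, which is the only fixed point of $-1$. Hence $\varphi\colon C\to D=C/\pm1$ is \'etale, and $\Pic^0(D)$ is semi-abelian of dimension $3$. The map $\varphi^*$ on $\Pic^0(D)$ has finite kernel, because its composite with the norm is multiplication by $2$.

Choose $m\in\{1,2\}$ and $j\in\ZZ$ with $3m+2j=\chi+2$. Three general points $s_1,s_2,s_3\in S$ lie on a unique curve $D$ as above. The line bundle
\[
\varphi^*\cO_D\big(m(s_1+s_2+s_3)\big)\otimes\cO_C(j\Theta)
\]
on $C$ is a stable sheaf on $A$, with Euler characteristic $6m+4j-4=2\chi$. This defines a rational map $S^3\dashrightarrow\wt M$.

The curve $C$ moves in $\PP^3$. For fixed $C$, the sheaves fill a dense subset of a translate of the threefold $m\varphi^*\Pic^0(D)$. So the closure of the image is a unirational sixfold, and it is a fiber of $\alb$.
\end{proof}

\subsection{Motive of supersingular OG6 varieties}

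\begin{proposition}\label{prop:motive}
If $p=2$ and $A$ is supersingular, then $\h(X)$ is of Tate type.
\end{proposition}
\begin{proof}
The group scheme $B[2]$ is connected, so $P=\wt M$ and $\h(X)$ is a summand of $\h(\wt M)$. In characteristic zero, the motive of O'Grady's ten-dimensional resolution is a summand of a sum of Tate twists of motives of powers of the surface \cite{FFZ}. By specialization of correspondences, the same holds for $\h(\wt M)$.

Now $A$ is isogenous to $E^2$, and $\h^1(E)^{\otimes2}$ is of Tate type; see \cite[Theorem 2.9]{FL}. Hence $\h(X)$ is a summand of $N^+\oplus N^-$, where $N^+$ is of Tate type and $N^-$ is a sum of twists of $\h^1(E)$.

Write the identity of $\h(X)$ as $u^++u^-$, with $u^\pm$ factoring through $N^\pm$. Since $X$ has no odd cohomology, $u^-$ is homologically trivial. It is nilpotent by Kimura's theorem \cite{Kim}. So $u^+$ is invertible, and $\h(X)$ is a summand of $N^+$.
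\end{proof}

\subsection{Uniruledness}
Here $p$ is arbitrary. Spread the varieties and maps under consideration out over a finitely generated $\FF_p$-subalgebra of $k$. Consider the following condition.
\begin{enumerate}[$(\ast)$]
\item At the closed points of a dense open set of the base, all eigenvalues of Frobenius on $H^2(X)(1)$ are roots of unity.
\end{enumerate}

\begin{proposition}\label{prop:uniruled}
If $X$ is uniruled, then $(\ast)$ holds.
\end{proposition}
\begin{proof}
Choose a dominant rational map $\phi\colon\PP^1\times T\dashrightarrow X$ with $T$ smooth of dimension $5$. After shrinking $T$, it is a morphism. It gives two maps $\PP^1\times\PP^1\times T\to X$. Extend them to $g_1,g_2\colon Z\to X$, where $Z$ is a smooth projective alteration of a compactification.

Let $x\in H^2(X)(1)$. By the K\"unneth formula, $g_1^*x-g_2^*x$ is a combination of divisor classes on a dense open set of $Z$. The same then holds on $Z$.

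Suppose that Frobenius has an eigenvalue $\lambda$ that is not a root of unity. After passing to a power, it preserves $q$ by \eqref{eq:fujiki}, and it fixes the divisor classes of $Z$. Its generalized eigenspaces for $\lambda$ and $\lambda^{-1}$ are isotropic and dual to each other, and $g_1^*-g_2^*$ kills them. Choose $t,t'$ in these spaces with $q(t,t')=1$.

By \eqref{eq:fujiki}, $(tt')^3$ spans $H^{12}(X)$. So $g_1^*=g_2^*$ on $H^{12}(X)$, and an ample class $h$ satisfies
\[
g_1^*h^6\cdot g_2^*h=g_2^*h^7=0 .
\]
But the left side is positive, because $g_1$ is dominant and $g_2$ is nonconstant on its general fiber.
\end{proof}

\begin{lemma}\label{lem:star}
If $X$ is $2^{nd}$-Artin supersingular, then $(\ast)$ holds. If $(\ast)$ holds, then $A$ is supersingular.
\end{lemma}
\begin{proof}
We have $H^2(P)=H^2(X)\oplus H^2(B)$ in both realizations. The Newton polygons of $P$ and $B$ are constant on a dense open set of the base. Apply \cite{KM} to $P$ and $B$. If $X$ is $2^{nd}$-Artin supersingular, the eigenvalues in $(\ast)$ are then algebraic integers with all conjugates of absolute value $1$. So they are roots of unity.

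On the generic fiber, the Mukai homomorphism embeds $v^\perp$ in $H^2(\cX_{\bar\eta})$ \cite[Theorem 1.7]{PR}. On $c_1^\perp\subset H^2(\cA_{\bar\eta})$ it is induced, modulo the exceptional class, by an algebraic cycle: the closure of a multiple of $\mathrm{ch}_2$ of a quasi-universal family.

Specialize this cycle to $A\times\wt M$ and use \eqref{eq:coh}. We get a Frobenius-equivariant injection of $c_1^\perp\subset H^2(A)$ into $H^2(X)$. Under $(\ast)$, the surface is therefore supersingular at a dense set of closed points of the base, and so is $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The assertions on the geometry of $X$ are in Proposition \ref{prop:fiber}.

The implications (i)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are Propositions \ref{prop:unirational} and \ref{prop:motive} for $p=2$, and \cite[Theorem 1.4]{FLZ} for $p\geq3$.

The implication (iii)$\Rightarrow$(vi) is clear, and (iv)$\Rightarrow$(v)$\Rightarrow$(ii) follows by taking realizations.

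Finally, (ii)$\Rightarrow$(i) and (vi)$\Rightarrow$(i) follow from Proposition \ref{prop:uniruled} and Lemma \ref{lem:star}.\qed

\section{Bad reduction in characteristic two}\label{sec:bad}
Throughout this section $p=2$.

\subsection{Liftings of OG6 varieties}
\begin{proof}[Proof of Theorem \ref{thm:bad}(i)]
The isomorphism of generic fibers gives a birational map $f\colon\cY\dashrightarrow\cX$. By properness, $f$ is defined at the generic point of $Y$, and $f^{-1}$ is defined at that of $X$.

The form $f^*\sigma$ is regular in codimension one, so it is regular on $\cY$. It is not divisible by $\varpi$. Otherwise, pulling back by $f^{-1}$ would show that $\sigma|_X$ vanishes generically, against Proposition \ref{prop:fiber}.

If $Y$ is irreducible symplectic, the nonzero form $f^*\sigma|_Y$ is therefore nondegenerate. Then $Y\dashrightarrow X$ has generically injective differential. It is thus dominant, and $\sigma|_X$ is generically nondegenerate. This again contradicts Proposition \ref{prop:fiber}.

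Now suppose that $A$ is not supersingular. We argue as in the Matsusaka--Mumford theorem. By Theorem \ref{thm:main}, $X$ is not ruled. Exceptional divisors over a regular excellent scheme are ruled \cite[VI.1.2]{Kol}, so $X$ and $Y$ define the same valuation.

Enlarge $O$ and choose $g\neq0$ in $G^0(O)$. It preserves this valuation and acts trivially on its residue field. It also fixes all divisor classes on the generic fiber. Hence it acts on the section ring of a relatively ample bundle on $\cY$. So $g$ is an automorphism of $\cY$ inducing the identity on $Y$, and it acts trivially on $H^*(\cX_{\bar\eta})$.

On the other hand, the fiber $\Gamma\subset\cX_{\bar\eta}$ over $[\cF_0^{\oplus2}]$ is a smooth quadric threefold \cite{LS}. It is Lagrangian, so $[\Gamma]^2=c_3(\Omega_\Gamma)=-4$. As $g$ moves $\cF_0$, we have $[\Gamma]\cdot[g\Gamma]=0$. This is a contradiction.
\end{proof}

\subsection{Cubes modulo two}

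\begin{lemma}\label{lem:cube}
Let $Z$ be a complex manifold of OG6 type, and let $x\in L=H^2(Z,\ZZ)$ satisfy $q(x,L)\not\subset2\ZZ$. Then $x^3\neq0$ in $H^6(Z,\FF_2)$.
\end{lemma}
\begin{proof}
We may take $Z=\wt K_\Theta(A,(0,2\Theta,-4))$, where $(A,\Theta)$ is a principally polarized complex abelian surface of Picard rank one. For every $C\in|2\Theta|$ the sheaf $\cO_C$ is stable. Indeed, $\chi(\cO_C)=-4$, while a proper subcurve is a translate of $\Theta$ and has $\chi=-1$. We obtain a section $j\colon\PP^3\to Z$ of the support map. In particular $j^*\colon L\to H^2(\PP^3,\ZZ)=\ZZ$ is onto.

We may assume that $x$ is primitive, so that $q(x,L)=\ZZ$. The monodromy group of $Z$ on $L$ is $\mathrm{O}^+(L)$ \cite{MR}. Let $u,u'$ be the standard basis of a summand $U$ of $L$. By Eichler's criterion, the orbit of $x$ contains
\[
x_z=u+\tfrac12\big(q(x,x)-q(z,z)\big)u'+z\qquad\text{for all }z\in U^\perp.
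\]
If $x^3=0$ modulo $2$, then every $j^*x_z$ is even. Comparing with $z=0$ gives
\[
j^*z\equiv\tfrac12q(z,z)\,j^*u'\pmod 2 .
\]
Since $\frac12q(z,z)$ is not additive modulo $2$, the integer $j^*u'$ is even. Then so are all $j^*z$ and $j^*u$, which contradicts surjectivity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bad}(ii)}
Suppose that $Y$ is irreducible symplectic with Hodge numbers $1,6,1$ in degree two.

\emph{Step 1: deformations.}
These Hodge numbers agree with those of the generic fiber. So $H^j(\cY,\Omega^i)$ is torsion-free for $i+j\in\{2,3\}$, and hence zero for $i+j=3$. The symplectic form lifts to $\cY$ and identifies $T_{\cY/O}$ with $\Omega^1_{\cY/O}$. Thus $H^2(\cY,T_{\cY/O})=0$, and $\cY$ deforms over $O[[s_1,\dots,s_6]]$ with bijective Kodaira--Spencer map. It follows that the versal deformation $\fY$ of $Y$ has base $R=W[[t_1,\dots,t_6]]$.

Consider the Hodge and de Rham cohomology of $\fY/R$ in degree two. At the characteristic zero point given by $\cY$, the groups in odd degrees vanish. So the generic ranks are $1,6,1$ and $8$. The dimensions at the closed point are no larger. Hence these modules are free and commute with base change. In particular $\sH=H^2_{\cris}(Y/W)$ is free of rank $8$, and $H^3_{\cris}(Y/W)=0$.

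Let $\sigma$ now denote a generator of $F^2H^2_{\dR}(\fY/R)$. Let $\tau\in H^2_{\dR}(\fY/R)$ map to a generator $\bar\tau$ of $H^2(\fY,\cO)$.

\emph{Step 2: the quadratic form.}
Let $\fY'$ be the fiber at any point of $R$ with values in a finite extension of $W$. Let $C$ be a completed algebraic closure of its field of definition. The \'etale cohomology of the generic fibers is locally constant on the rigid open disc \cite[Theorem 10.5.1]{SW}. So the ring $H^*(\fY'_C,\ZZ_2)$, and its analogue over $\FF_2$, are those of an OG6 manifold. By \eqref{eq:fujiki}, the form $q$ is Galois equivariant with values in $\ZZ_2(-2)$.

Let $\Delta$ be the prismatic cohomology complex of $\fY'_{\cO_C}$ over $A_{\inf}$. We use its multiplicative comparisons with crystalline, Hodge--Tate and \'etale cohomology \cite[Theorem 1.8]{BS}, and we suppress Frobenius twists of the perfect base.

Since $H^2_{\cris}$ and $H^3_{\cris}$ are torsion-free, $H^2(\Delta)$ is free and commutes with base change. It is obtained from $H^2(\fY'_C,\ZZ_2)$ by Kisin's tensor functor \cite[Theorems 4.4, 14.5 and 14.6]{BMS1}. After trivializing the twist, $q$ therefore induces a symmetric form on $H^2(\Delta)$ whose determinant is $4$ times a unit.

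It specializes to an integral form $q$ on $\sH$, again with determinant of valuation $2$. This form satisfies \eqref{eq:fujiki} up to a unit. So, up to a unit, it does not depend on $\fY'$.

\emph{Step 3: the cube of $\bar\tau$.}
Let $D$ be the ring of divided power series in the $t_i$ over $W$. The crystalline structure identifies $H^2_{\dR}(\fY/R)\otimes D$ with $\sH\otimes D$, compatibly with cup products. We have
\begin{equation}\label{eq:orth}
q(\sigma,F^1)=0 .
\end{equation}
Indeed, $\sigma^6=0$ gives $q(\sigma,\sigma)=0$. For $\beta\in F^1$ and any $\gamma$, the vanishing of $\sigma^3\beta\gamma^2$ then gives $q(\sigma,\beta)q(\sigma,\gamma)^2=0$.

Let $\sigma_0,\sigma_i,\sigma_{ij}\in\sH$ be the value and the first and second derivatives of $\sigma$ at $t=0$. Let $\tau_0$ be the value of $\tau$. By Kodaira--Spencer, $\sigma_0,\sigma_1,\dots,\sigma_6,\tau_0$ is a basis of $\sH$, and the first seven vectors span $F^1$. Differentiating \eqref{eq:orth} gives
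\begin{equation}\label{eq:second}
q(\sigma_i,\sigma_j)=-q(\sigma_0,\sigma_{ij})\qquad(1\leq i,j\leq6).
\end{equation}
So $c=q(\sigma_0,\tau_0)$ divides every $q(\sigma_i,\sigma_j)$, and $c^8$ divides $\det q$. Therefore $c$ is a unit. Moreover $\det(q(\sigma_i,\sigma_j))$ has valuation $2$, so some $q(\sigma_i,\sigma_j)$ is a unit.

The Pfaffian $\sigma^3/6$ trivializes the canonical bundle of $\fY$. Put
\[
\kappa=\int\frac{\sigma^3}{6}\,\bar\tau^3\in R .
\]
By \eqref{eq:fujiki} and \eqref{eq:orth}, $\kappa(0)$ is $4c^3$ up to a unit. At every closed point of $\Spec R[1/2]$, the de Rham cohomology satisfies the Fujiki relation for a nondegenerate form, by Step 2. The same calculation shows that $\kappa$ does not vanish there. So $\kappa$ is a unit of $R[1/2]$, and hence $4$ times a unit of $R$. We conclude that
\begin{equation}\label{eq:cube}
\bar\tau^3\in4\,H^6(\fY,\cO).
\end{equation}

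\emph{Step 4: the Hasse invariant.}
This step adapts the infinitesimal method used for K3 surfaces; compare \cite{Og}. Let $\varphi$ be the crystalline Frobenius, and let $\psi\in\sH/2$ be the class of $\varphi(\tau_0)$. We claim that $\psi$ is not in the radical of $q$ modulo $2$.

Let $\mathcal N^\bullet$ be the Nygaard filtration of $W\Omega_Y^\bullet$. Then $\varphi$ is divisible by $4$ on $\mathcal N^2$, the quotient by $\mathcal N^1$ is $\cO_Y$, and the cone of $2\colon\mathcal N^1\to\mathcal N^2$ is $\Omega_Y^{\geq2}$ \cite[\S8.1]{BMS2}. Since $\sH\to H^2(Y,\cO)$ is onto and $H^3_{\cris}=0$, we have $H^3(\mathcal N^1)=0$. So there is $s\in\sH$ with $s\equiv\sigma_0$ modulo $2$ and $\varphi(s)\in4\sH$. Up to a unit, $q(\varphi(s)/4,\varphi(\tau_0))$ is the Frobenius image of the unit $q(s,\tau_0)$. This proves the claim.

Define $\Ha\in k[[t_1,\dots,t_6]]$ by the condition that absolute Frobenius sends $\bar\tau$ to $\Ha\cdot\bar\tau$ on $\fY\otimes k$. We show that $\Ha\neq0$.

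The Frobenius of $D/2$ factors through $k$. So the Frobenius image of $\tau$ in $\sH\otimes D/2$ is the constant $\psi$. If $\Ha=0$, this class lies in $F^1$, and $q(\sigma,\psi)=0$ in $D/2$. Then $\psi$ is orthogonal to $\sigma_0$, to all $\sigma_i$ and to all $\sigma_{ij}$. These vectors span $\sH/2$, because some term in \eqref{eq:second} is a unit. This contradicts the claim.

\emph{Step 5: a class with vanishing cube.}
Normalize valuations so that $2$ has valuation $1$. As $\Ha\neq0$, we can choose $\fY'$ in Step 2 so that $\Ha$ takes a value of valuation $\varepsilon<1/4$. For instance, take $t_i=[a_i]2^{1/n}$ with general $a_i\in k$ and $n$ large.

Write $\cO_C/2=\cO_C^\flat/d$, where $d$ has valuation $1$, and lift the value of $\Ha$ to $h\in\cO_C^\flat$. The module $\mathsf M=H^2(\Delta/2)$ is free over $\cO_C^\flat$. The Hodge--Tate structure map
\[
H^*(\fY'_{\cO_C/2},\cO)\longrightarrow H^*(\Delta/(2,d))
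\]
is multiplicative and commutes with Frobenius. Lift the image of $\bar\tau$ to $m\in\mathsf M$. Using \eqref{eq:cube}, we get
\[
\varphi(m)\equiv hm\pmod d,\qquad m^3\in d\,H^6(\Delta/2).
\]
Modulo the maximal ideal, the Hodge--Tate filtration becomes the conjugate filtration of $H^2_{\dR}(Y)$. So $m$ reduces to $\psi$, up to a unit.

Set $m_0=m$ and $m_{i+1}=\varphi(m_i)/h$. The first difference has valuation at least $1-\varepsilon>\varepsilon$. A difference of valuation $a$ is followed by one of valuation at least $2a-\varepsilon$. So the sequence converges to some $m_\infty\equiv m$ modulo $d/h$, with $\varphi(m_\infty)=hm_\infty$.

As $\varphi(h)=h^2$, the element $x=m_\infty/h$ is fixed by $\varphi$. By the \'etale comparison it belongs to $H^2(\fY'_C,\FF_2)$. This space has dimension $8$, so it equals $L/2$. By Step 4, $x$ is not in the radical of $q$ modulo $2$.

Let $\mathsf M'$ be the image of $H^6(\Delta/2)$ in $H^6(\Delta/2)[1/d]$. It is a bounded $\varphi$-stable lattice, and $x^3\in(d/h^4)\mathsf M'$. The element $d/h^4$ has positive valuation, and $x^3$ is fixed by $\varphi$. Iterating $\varphi$ gives $x^3=0$ in $H^6(\fY'_C,\FF_2)$. This contradicts Lemma \ref{lem:cube}.\qed

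\begin{thebibliography}{99}
\bibitem{ACK} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).
\bibitem{BMS1} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem{BMS2} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{FFZ} S.~Floccari, L.~Fu and Z.~Zhang, \emph{On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties}, Commun. Contemp. Math. 23 (2021).
\bibitem{FHL} L.~Fu, X.~Huang and Z.~Li, \emph{Supersingular Tate conjecture for irreducible symplectic varieties of known types: I}, arXiv:2609.38801.
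\bibitem{FL} L.~Fu and Z.~Li, \emph{Supersingular irreducible symplectic varieties}, arXiv:1808.05851.
\bibitem{FLZ} L.~Fu, Z.~Li and H.~Zou, \emph{Supersingular O'Grady varieties of dimension six}, arXiv:2009.10959.
\bibitem{KLS} D.~Kaledin, M.~Lehn and C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).
\bibitem{KM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).
\bibitem{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).
\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{La} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).
\bibitem{LS} M.~Lehn and C.~Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).
\bibitem{MYY} H.~Minamide, S.~Yanagida and K.~Yoshioka, \emph{Fourier--Mukai transforms and the wall-crossing behavior for Bridgeland's stability conditions}, arXiv:1106.5217.
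\bibitem{MR} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. 146 (2021).
\bibitem{MRS} G.~Mongardi, A.~Rapagnetta and G.~Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. 154 (2018).
\bibitem{MW} G.~Mongardi and M.~Wandel, \emph{Automorphisms of O'Grady's manifolds acting trivially on cohomology}, Algebr. Geom. 4 (2017).
\bibitem{Muk} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem{NO} P.~Norman and F.~Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980).
\bibitem{OG} K.~O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. 12 (2003).
\bibitem{Og} A.~Ogus, \emph{Singularities of the height strata in the moduli of K3 surfaces}, in: Moduli of abelian varieties, Progr. Math. 195, 2001.
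\bibitem{Oo} F.~Oort, \emph{Which abelian surfaces are products of elliptic curves?}, Math. Ann. 214 (1975).
\bibitem{PZ} Zs.~Patakfalvi and M.~Zdanowicz, \emph{Ordinary varieties with trivial canonical bundle are not uniruled}, arXiv:2006.04692.
\bibitem{PR} A.~Perego and A.~Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. 678 (2013).
\bibitem{Rap} A.~Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. 256 (2007).
\bibitem{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Princeton University Press, 2020.
\bibitem{Sch} S.~Schr\"oer, \emph{The Hilbert scheme of points for supersingular abelian surfaces}, Ark. Mat. 47 (2009).
\bibitem{Ses} C.~S.~Seshadri, \emph{Desingularisation of the moduli varieties of vector bundles on curves}, with an appendix by M.~V.~Nori, in: Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977).
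\bibitem{Yo} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\bibitem{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.
\end{thebibliography}
\end{document}
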